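\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\wt}{\widetilde}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\Emb}{\operatorname{Emb}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\Conf}{\operatorname{Conf}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Ker}{\operatorname{Ker}}

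\begin{document}

\title{Small symplectic balls in star-shaped domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given a smooth star-shaped domain $X\subset\R^4$, we find $\varepsilon>0$ such that, for any number of balls of total capacity less than $\varepsilon$, the space of symplectic embeddings of the balls into the interior of $X$ has the weak homotopy type of a configuration space of framed points. In particular, small symplectic balls in $X$ are unique up to Hamiltonian isotopy. Nothing is assumed about the Reeb flow on the boundary. The same conclusion holds for every Liouville domain with negative definite intersection form that embeds in a closed symplectic $4$-manifold with $b^+=1$ and $b_1=0$. For these targets, this answers a question of Anjos, K\k{e}dra, and Pinsonnault.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

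\section{Introduction}
\label{sec:intro}

This paper settles the following question for all smooth star-shaped domains in $\R^4$: if the capacities of $n$ balls are small enough, is the space of their symplectic embeddings into a given compact target weakly homotopy equivalent to the space of $n$ framed points? The question is raised in this form by Anjos--K\k{e}dra--Pinsonnault in \cite[Section 2.1]{AKP1}, and again in \cite{AKP2} for closed $4$-manifolds. On the level of $\pi_0$, it is the older problem of whether small symplectic balls are unique up to isotopy. Every compact family of embeddings becomes standard after the balls are shrunk, but the amount of shrinking depends on the family. A ball of tiny capacity can be spread through the whole target, and the problem is to find one threshold that works for all embeddings.

The positive results that we know of concern closed manifolds and targets that reduce to closed manifolds. Connectedness was proved by McDuff for the ball \cite{M1}, by Lalonde \cite{La} and Biran \cite{Bi} in further rational and ruled cases, and by McDuff for closed $4$-manifolds of non-simple Seiberg--Witten type and complements of symplectic surfaces in them \cite{M2}. Borman--Li--Wu treat complements of Lagrangian spheres and projective planes \cite{BLW}, and Cristofaro-Gardiner treats convex toric domains \cite{CG}. The homotopy type is known for one small ball in a range of rational surfaces \cite{LP,ALLP} and for any number of small balls in $\C P^2$ \cite{AKP1,AKP2}. Where the target has a boundary, these arguments use a circle or torus action to collapse it to a divisor. The boundary of a general star-shaped domain, or of a general convex domain, has no such symmetry. We work instead with punctured holomorphic curves, and we allow the Reeb flow to be arbitrary.

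Section \ref{sec:background} collects background material. In Section \ref{sec:curves}, we produce punctured curves through a given point and bound their topology. In Sections \ref{sec:jacobi}, \ref{sec:averaging}, and \ref{sec:inflation}, we turn these curves into symplectic forms. The main result is proved in Section \ref{sec:embedding}. The rest of the introduction states the intermediate results in order and ends with the main result, Theorem \ref{thm:main}.

\subsection{Definite domains and embedding spaces}
\label{subsec:intro-domains}

A \textbf{Liouville domain} is a compact, connected manifold $X$ with a symplectic form $\omega=d\lambda$ whose Liouville vector field points out of $X$ along $Y=\partial X$. All Liouville domains in this paper have dimension $4$. A \textbf{star-shaped domain} is a compact domain in $\R^4$ whose boundary is smooth and transverse to the radial vector field.

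\begin{defn}
\label{defn:definite}
A Liouville domain $X$ is \textbf{definite} if
\begin{enumerate}
\item the intersection form on $H_2(X;\R)$ is negative definite, where $H_2(X;\R)=0$ is allowed; and
\item $X$ embeds symplectically in a closed, connected symplectic $4$-manifold $M$ with $b^+(M)=1$ and $b_1(M)=0$.
\end{enumerate}
\end{defn}

Star-shaped domains are definite, with $M=\C P^2$. So are all smooth fiberwise star-shaped domains in $T^*S^2$ and $T^*\R P^2$, with $M=S^2\times S^2$ and $M=\C P^2$, respectively.

\begin{notation}
Let $B(a)=\{z\in\C^2 : \pi|z|^2\le a\}$. For a tuple $\ba=(a_1,\ldots,a_n)$ of positive numbers, set $|\ba|=\sum_i a_i$ and $B(\ba)=\bigsqcup_i B(a_i)$. Let $\Emb(\ba,X)$ be the space of symplectic embeddings of $B(\ba)$ into the interior of $X$, with the $C^\infty$ topology. Let $\Fr_n(X)$ be the space of $n$-tuples of linear symplectic isomorphisms $\C^2\to T_{p_i}X$ at distinct interior points $p_1,\ldots,p_n$. Differentiating at the centers gives a map
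\[
\ev\colon\Emb(\ba,X)\to\Fr_n(X).
\]
\end{notation}

\subsection{Smoothing a punctured curve}
\label{subsec:intro-smoothing}

We approximate the interior of $X$ by open subsets $W$ with a cylindrical end $[0,\infty)\times Y$, whose first coordinate is denoted by $s$. An \textbf{admissible triple} $(W,J,p)$ consists of such a subset, a compatible almost complex structure $J$ that is cylindrical on the end, and a point $p$ near which $J$ is standard; see Definition \ref{defn:triple}. We have no control over $J$ away from the end, since it has to be adapted to an arbitrary ball. Let $\wt W$ be the complex blow-up of $W$ at $p$, and let $E$ be the exceptional sphere.

The first step replaces a punctured curve by a smooth closed form. The form is almost non-negative on complex lines, and nearly all of its negativity is moved to a distant part of the end, where it obeys a bound that does not depend on $J$.

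\begin{thm}
\label{thm:smoothing}
Let $X$ be a definite Liouville domain and let $L>0$. There is a constant $C$ with the following property. Let $(W,J,p)$ be an admissible triple, let $v$ be a simple $J$-holomorphic curve in $W$ with action at most $L$, and let $\wt v$ be its lift to $\wt W$. Then there are a compact set $K\subset\wt W$ and, for all large $R$, a smooth closed $2$-form $\theta_R$ on $\{s\le R+1\}\subset\wt W$ such that
\begin{enumerate}
\item $\int_h\theta_R=\wt v\cdot h$ for every $2$-cycle $h$ in $\{s\le R+1\}$;
\item for every tangent vector $w$,
\[
\theta_R(w,Jw)\ge-\left(\epsilon_R\mathbf 1_K+Ce^{s-R}\mathbf 1_{\{s\ge1\}}\right)|w|^2,
\]
where $\epsilon_R\to0$ as $R\to\infty$; and
\item $|\theta_R|\le C$ on $\{R\le s\le R+1\}$.
\end{enumerate}
\end{thm}

The curve may be singular, and $J$ need not be generic. We obtain $\theta_R$ by averaging over a family of surfaces. Averaging over holomorphic curves to produce symplectic forms is due to Gromov \cite{Gr} and was developed by Taubes \cite{T2}, and the loss of positivity in (2) is analogous to the loss in Demailly's regularization of currents \cite{De}. Our curve need not move in any family of finite energy curves. We move it along solutions of the linearized equation that grow exponentially at the punctures. The resulting surfaces stay very close to $\wt v$ on compact sets and have spread out by a definite amount at height $R$.

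\subsection{Inflation with fixed boundary}
\label{subsec:intro-inflation}

The second step is to cut off these forms at height $R$ and to compensate for their negativity with a bounded multiple of the Liouville form. The result is an analogue, for domains with contact boundary, of tame inflation along closed curves \cite{M3,CPP}.

\begin{thm}
\label{thm:inflation}
Let $X$ be a definite Liouville domain. There is $\varepsilon>0$ such that, for every admissible triple $(W,J,p)$ and every $b\in(0,\varepsilon)$, there is a closed $2$-form $\Omega$ on $\wt W$ satisfying the following conditions:
\begin{enumerate}
\item $\Omega$ tames $J$;
\item $\Omega=\omega$ outside a compact set;
\item $\Omega$ is exact on $\wt W\setminus E$; and
\item $\int_E\Omega>b$.
\end{enumerate}
\end{thm}

\subsection{The homotopy type of the embedding space}
\label{subsec:intro-main}

Theorem \ref{thm:inflation} applies to every admissible $J$, and the forms taming a given $J$ make up a convex set. We can therefore apply it in families of any dimension, as McDuff does for ruled surfaces in \cite{M3}. This gives our main result.

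\begin{thm}
\label{thm:main}
Let $X$ be a definite Liouville domain. There is $\varepsilon>0$ such that
\[
\ev\colon\Emb(\ba,X)\to\Fr_n(X)
\]
is a weak homotopy equivalence for every $n\ge1$ and every $\ba=(a_1,\ldots,a_n)$ with $|\ba|<\varepsilon$.
\end{thm}

\begin{cor}
\label{cor:star}
Let $X\subset\R^4$ be a star-shaped domain. There is $\varepsilon>0$ such that the following hold whenever $|\ba|<\varepsilon$.
\begin{enumerate}
\item The space $\Emb(\ba,X)$ is weakly homotopy equivalent to $\Conf_n(\R^4)\times U(2)^n$, where $\Conf_n$ denotes the ordered configuration space.
\item Any two elements of $\Emb(\ba,X)$ are related by a Hamiltonian isotopy with compact support in the interior of $X$.
\item Every element of $\Emb(\ba,X)$ extends to an element of $\Emb(\ba',X)$ whenever $a_i'\ge a_i$ for all $i$ and $|\ba'|<\varepsilon$.
\end{enumerate}
\end{cor}

\begin{rmk}
The camel theorem \cite{EG,MT} gives star-shaped domains that contain non-isotopic balls whose capacity is an arbitrarily small fraction of the Gromov width. So a smallness assumption is needed, and $\varepsilon$ cannot be bounded below in terms of the Gromov width. We do not compute $\varepsilon$. We also do not answer the question for an arbitrary compact target, since both conditions in Definition \ref{defn:definite} are used in the proof.
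\end{rmk}

\section{Background}
\label{sec:background}

Here we fix notation and state the results on holomorphic curves that we use. From now on, $X$ is a definite Liouville domain.

\subsection{Cylindrical ends}
\label{subsec:ends}

Let $\lambda_Y=\lambda|_Y$ and $\xi=\Ker\lambda_Y$. Fix a complex structure $J_\xi$ on $\xi$ compatible with $d\lambda_Y$. The Liouville flow gives a collar $(0,1]\times Y\subset X$ on which $\lambda=r\lambda_Y$. Fix smooth functions $f_j\colon Y\to(0,1)$ that converge to $1$ in $C^\infty$ and are such that each contact form $\lambda_j=f_j\lambda_Y$ is non-degenerate. Set
\[
W_j=X\setminus\{r\ge f_j\}.
\]
Every compact subset of the interior of $X$ lies in some $W_j$.

Given $\varrho_0\in[\frac12,1)$ and a diffeomorphism $\varrho\colon[0,\infty)\to[\varrho_0,1)$, the equation $r=\varrho(s)f_j$ identifies the end of $W_j$ with $[0,\infty)\times Y$. On this end,
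\[
\omega=d(\varrho(s)\lambda_j).
\]
The end can be made disjoint from any given compact subset of $W_j$ by taking $\varrho_0$ close to $1$. We write $\{s\le R\}$ for the complement of $(R,\infty)\times Y$, and similarly for $\{s<R\}$.

\begin{defn}
\label{defn:triple}
An $\omega$-compatible almost complex structure $J$ on $W=W_j$ is \textbf{admissible} if, on the end determined by some choice of $\varrho$, it sends $\partial_s$ to the Reeb vector field of $\lambda_j$ and restricts to $J_\xi$ on $\xi$. An \textbf{admissible triple} $(W,J,p)$ consists of $W=W_j$, an admissible $J$, and a point $p\in\{s<0\}$, together with a Darboux chart centered at $p$ in which $J$ is the standard complex structure.
\end{defn}

We equip $\wt W$ with a $J$-Hermitian metric that is given on the end by
\[
|w|^2=(ds\wedge\lambda_j+d\lambda_j)(w,Jw).
\]

\begin{notation}
A constant is \textbf{uniform} if it depends only on $X$, on the fixed choices above, and on an action bound $L$. It may not depend on $j$, $\varrho$, $J$, $p$, or a curve. The letter $C$ denotes a positive uniform constant, whose value may change from line to line.
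\end{notation}

Since $\lambda_j\to\lambda_Y$, the geometry of the ends is uniformly bounded, and the periods of the closed Reeb orbits of the forms $\lambda_j$ have a uniform lower bound $T_0>0$.

\subsection{Asymptotic operators}
\label{subsec:asymptotic}

Fix a Hermitian connection on $(\xi,J_\xi,d\lambda_Y)$. Over an embedded Reeb orbit of $\lambda_j$ with period $T$, trivialize $\xi$ by parallel transport, correct the holonomy by a rotation with constant speed at most $\pi/T$, and rescale so that the trivialization is unitary for $d\lambda_j$. We denote this trivialization, and its pullback to covers of the orbit, by $\tau$. In it, the asymptotic operator of an orbit $\gamma$ with period $T$ is
\[
A_\gamma=-i\partial_t-S(t),\qquad t\in\R/T\Z,
\]
where $S(t)$ is a real symmetric $2\times2$ matrix and $\|S\|_{C^1}\le C$.

\begin{fact}[{\cite[Section 3]{HWZ2}}]
\label{fact:winding}
The non-zero eigenfunctions of $-i\partial_t-S$ vanish nowhere. Their winding number is a non-decreasing function of the eigenvalue, and each integer is the winding number of exactly two eigenvalues, counted with multiplicity.
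\end{fact}

Along the path $-i\partial_t-xS$, $0\le x\le1$, the eigenvalues move with speed at most $\|S\|_{C^0}$ and keep their winding numbers. Hence an eigenvalue $\nu$ with winding number $k$ satisfies
\begin{equation}
\label{eqn:eigenvalue}
|\nu-2\pi k/T|\le\|S\|_{C^0}.
\end{equation}

\subsection{Punctured holomorphic curves}
\label{subsec:punctured}

A \textbf{curve} in $W$ is a non-constant $J$-holomorphic map $v\colon\dot\Sigma\to W$, where $\dot\Sigma$ is a closed, connected Riemann surface with finitely many punctures, that is positively asymptotic to a closed Reeb orbit at each puncture. Its \textbf{action} is the sum of the periods of these orbits, which equals $\int v^*\omega$. In particular, there is at least one puncture. The curve is \textbf{simple} if it is somewhere injective. Every curve is a branched cover of a simple one.

\begin{fact}[\cite{HWZ1}]
\label{fact:decay}
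Near a puncture asymptotic to an orbit $\gamma$ with period $T$, there are holomorphic coordinates $(s,t)\in[s_1,\infty)\times\R/T\Z$ in which $v(s,t)$ converges to the trivial cylinder $(s,\gamma(t))$ exponentially fast, together with all derivatives.
\end{fact}

Let $c_\tau(v)$ be the first Chern number of $v^*TW$ relative to the trivialization given by $\partial_s$ and $\tau$ at the ends. Let $Q_\tau(v)$ be the relative self-intersection number from \cite{Hu}. Both numbers depend only on the class $Z$ of $v$ in the affine space over $H_2(X)$ of surfaces bounded by the asymptotic orbits, and
\begin{equation}
\label{eqn:change-class}
c_\tau(Z+h)=c_\tau(Z)+\langle c_1(TX),h\rangle,\qquad Q_\tau(Z+h)=Q_\tau(Z)+2Z\cdot h+h\cdot h.
\end{equation}
If $v$ is simple, let $\delta(v)\ge0$ be the weighted count of its singularities. A point of multiplicity $m$ contributes at least $m(m-1)/2$ to $\delta(v)$, by the local description of singularities in \cite{MW}. In particular, the total vanishing order of $dv$ is at most $\delta(v)$.

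\begin{fact}[{\cite[Theorem 4.15]{Hu}}]
\label{fact:index}
Every simple curve satisfies $\ind(v)+2\delta(v)\le I(v)$, where
\begin{align*}
\ind(v)&=-\chi(\dot\Sigma)+2c_\tau(v)+\sum_{\text{\rm ends}}CZ_\tau(\gamma),\\
I(v)&=c_\tau(v)+Q_\tau(v)+\sum_i\sum_{k=1}^{m_i}CZ_\tau(\gamma_i^k).
\end{align*}
Here the $\gamma_i$ are the embedded orbits covered by the ends of $v$, and $m_i$ is the total multiplicity of the ends at $\gamma_i$. Neither index depends on the trivialization.
\end{fact}

We also need the automatic transversality criterion for line bundles. Fix $q>2$, and let $W^{k,q}_\mu$ be the space of sections $\zeta$ for which $e^{-\mu s}\zeta$ is of class $W^{k,q}$. Thus a positive weight $\mu$ allows exponential growth.

\begin{fact}[{\cite[Section 2, in particular Proposition 2.2]{W}}]
\label{fact:wendl}
Let $F$ be a complex line bundle, trivialized over the ends, on a connected surface $\dot\Sigma$ with genus $g$ and $\ell$ positive punctures. Let $D_F$ be a real-linear Cauchy--Riemann operator on $F$ that is asymptotic to $\partial_s-A_i$ at the $i^{\text{th}}$ end. If $\mu$ is not an eigenvalue of any $A_i$, then $D_F\colon W^{2,q}_\mu\to W^{1,q}_\mu$ is Fredholm of index
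\[
\chi(\dot\Sigma)+2c_\tau(F)+\sum_i\left(k_i^-+k_i^+\right),
\]
where $k_i^-$ and $k_i^+$ are the winding numbers of the eigenvalues of $A_i$ immediately below and above $\mu$. It is surjective if its index is non-negative and greater than $2g-2+\ell$. The same holds with a different weight at each puncture.
\end{fact}

\subsection{Blow-ups}
\label{subsec:blowups}

Let $\alpha$ be the $1$-form on $\C^2\setminus\{0\}$ for which $\pi|z|^2\alpha$ is the radial Liouville form. Then $\sigma=d\alpha$ is the pullback of the Fubini--Study form on $\C P^1$ with area $1$. If $G$ is a positive function with $G'>0$, the form $d(G(\pi|z|^2)\alpha)$ is K\"ahler. It is the pullback of the standard form under the radial map
\begin{equation}
\label{eqn:radial}
z\mapsto\left(\frac{G(\pi|z|^2)}{\pi|z|^2}\right)^{1/2}z.
\end{equation}
For $G(x)=b+x$ with $b>0$, we obtain the form
\[
\omega_b=d\left((b+\pi|z|^2)\alpha\right),
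\]
and \eqref{eqn:radial} is a symplectomorphism from $(\C^2\setminus\{0\},\omega_b)$ to $\C^2\setminus B(b)$. The form $\omega_b$ extends to a K\"ahler form on the blow-up that gives $E$ area $b$. This is the correspondence between balls and blow-ups from \cite{M1}.

\begin{notation}
\label{notation:small-form}
Given an admissible triple, choose $G$ with $G'>0$ that equals $b_0+x$ near $0$, for some very small $b_0>0$, and equals $x$ outside a small interval. Replacing $\omega$ by $d(G(\pi|z|^2)\alpha)$ in the chart at $p$ gives a form $\wt\omega$ on $\wt W$. It tames $J$, equals $\omega$ on the end, is exact on $\wt W\setminus E$, and gives $E$ positive area.
\end{notation}

\section{Curves Through a Point}
\label{sec:curves}

This section uses the two conditions in Definition \ref{defn:definite}. The embedding into $M$ supplies curves with bounded action, and definiteness of the intersection form bounds their topology.

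\subsection{Existence}
\label{subsec:existence}

The next statement follows from Taubes's identification of the Gromov and Seiberg--Witten invariants \cite{T1}, the wall-crossing formula, and Gromov compactness.

\begin{fact}[{\cite[Section 2]{M2}}]
\label{fact:closed}
Let $(M,\omega')$ be a closed, connected symplectic $4$-manifold with $b^+=1$, $b_1=0$, and $[\omega']$ rational. There are an integer $g\ge0$ and a class $A\in H_2(M;\Z)$, Poincar\'e dual to a positive multiple of $[\omega']$, with the following property. For every almost complex structure tamed by a form deformation equivalent to $\omega'$, each point of $M$ lies on a stable holomorphic curve of genus $g$ in the class $A$.
\end{fact}

For star-shaped domains, one only needs Gromov's lines in $\C P^2$ \cite{Gr}.

\begin{prop}
\label{prop:existence}
There is $L>0$ with the following property. For every admissible triple $(W,J,p)$, there are simple curves $v_1,\ldots,v_l$ in $W$ and positive integers $d_1,\ldots,d_l$ such that
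\begin{enumerate}
\item some $v_i$ passes through $p$;
\item $\sum_id_i\int v_i^*\omega\le L$; and
\item $\sum_id_i\,v_i\cdot h=0$ for all $h\in H_2(W)$.
\end{enumerate}
\end{prop}

\begin{proof}
View $X$ as a subset of $(M,\omega)$. The classes in $H^2(M;\R)$ that vanish on $H_2(X)$ form a rational subspace, and this subspace contains $[\omega]$. Choose a symplectic form $\omega'$ close to $\omega$ whose class is a rational point of the subspace. Let $A$ be given by Fact \ref{fact:closed}, and set $L=\int_A\omega$. Then $A\cdot h=0$ for all $h\in H_2(X)$.

Choose $\omega$-compatible structures $J^k$ on $M$ that agree with $J$ on $\{s\le k\}$, do not depend on $k$ outside $W$, and stretch the neck along $\partial W$ as $k\to\infty$. For each $k$, take a stable $J^k$-holomorphic curve of genus $g$ in the class $A$ with a marked point mapping to $p$. By SFT compactness \cite{BEHWZ}, a subsequence converges to a holomorphic building. The level of the building in $(W,J)$ passes through $p$ and has $\omega$-area at most $L$. Its intersection number with any compact $2$-cycle $h$ in $W$ is $A\cdot h=0$. Let the $v_i$ be the simple curves underlying its non-constant components, and let the $d_i$ be the covering degrees.
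\end{proof}

\subsection{Topological bounds}
\label{subsec:bounds}

When $\lambda_Y$ is degenerate, the number of orbits of $\lambda_j$ with period at most $L$ may be unbounded in $j$. The bounds in the next lemma are nevertheless uniform.

\begin{lemma}
\label{lemma:topology}
If $v$ is a simple curve with action at most $L$, then its genus, its number of ends, $\delta(v)$, and $|c_\tau(v)|$ are bounded by a uniform constant.
\end{lemma}

\begin{proof}
The total multiplicity of the ends is at most $L/T_0$. Suppose that one of the other quantities tends to infinity along a sequence of curves $v_k\colon\dot\Sigma_k\to W_{j_k}$. Pass to a subsequence along which $\lambda_{j_k}$ converges in $C^\infty$ to a contact form $\lambda_*$ and the multiplicities of the ends are constant. We may also assume that each embedded asymptotic orbit of $v_k$ converges in $C^\infty$ to a cover of an embedded Reeb orbit of $\lambda_*$.

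Choose disjoint tubular neighborhoods $S^1\times D^2$ of the finitely many limit orbits in which the Reeb field of $\lambda_*$ is transverse to the disks. Let $\tau_0$ be a trivialization of $\xi$ over these tubes that represents the product framing. For large $k$, the asymptotic orbits of $v_k$ lie in the tubes. Along them, $\tau$ and $\tau_0$ differ by a bounded number of turns, so it suffices to work with $\tau_0$. By \eqref{eqn:eigenvalue}, all Conley--Zehnder terms in Fact \ref{fact:index} are bounded. Hence
\begin{equation}
\label{eqn:adjunction}
2\delta(v_k)-\chi(\dot\Sigma_k)\le Q_{\tau_0}(v_k)-c_{\tau_0}(v_k)+O(1).
\end{equation}

Push the ends of $v_k$ onto the cores of the tubes. This gives relative classes $Z_k$ that all have the same boundary, so $Z_k=Z_1+h_k$ with $h_k\in H_2(X)$. We have $c_{\tau_0}(v_k)=c_{\tau_0}(Z_k)$. In each tube, the embedded asymptotic orbits of $v_k$ form a closed braid with a bounded number of strands. Up to sign, $Q_{\tau_0}(v_k)-Q_{\tau_0}(Z_k)$ is the sum of the writhes and mutual linking numbers of the components of these braids, weighted by products of multiplicities. The strands are graphs of solutions of one ordinary differential equation $\dot x=V_k(t,x)$ on $D^2$, and the Lipschitz constants of the $V_k$ are bounded. The difference $y$ of two strands therefore satisfies $|\dot y|\le O(1)|y|$, so its argument turns at bounded speed. It follows that the writhes and linking numbers are bounded, and
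\[
Q_{\tau_0}(v_k)=Q_{\tau_0}(Z_k)+O(1).
\]

Fix a norm on $H_2(X;\R)$. By \eqref{eqn:change-class} and \eqref{eqn:adjunction},
\[
-1\le2\delta(v_k)-\chi(\dot\Sigma_k)\le h_k\cdot h_k+O(\|h_k\|)+O(1).
\]
Since the intersection form is negative definite, $\|h_k\|$ is bounded. Then $\delta(v_k)$, $\chi(\dot\Sigma_k)$, and $c_{\tau_0}(v_k)$ are all bounded, which is a contradiction.
\end{proof}

\section{Growing Jacobi Fields}
\label{sec:jacobi}

Throughout this section and the next, $(W,J,p)$ is an admissible triple, $v\colon\dot\Sigma\to W$ is a simple curve with action at most $L$, and $\wt v$ is its lift to $\wt W$. Let $D$ be the linearization of $\dbar_J$ at $\wt v$, with the complex structure on $\dot\Sigma$ held fixed. A \textbf{Jacobi field} is a section $\zeta$ of $\wt v^*T\wt W$ with $D\zeta=0$. We construct Jacobi fields that span at every point and have uniformly bounded growth rates.

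On an end asymptotic to $\gamma$, identify $\wt v^*T\wt W$ with $\C\oplus\gamma^*\xi$, where $\C$ is spanned by $\partial_s$. By Fact \ref{fact:decay}, $D$ differs from
\begin{equation}
\label{eqn:model}
\partial_s-\mathbf A_\gamma,\qquad\text{where }\mathbf A_\gamma=(-i\partial_t)\oplus A_\gamma,
\end{equation}
by an operator whose coefficients decay exponentially. A weight $\mu$ is \textbf{non-resonant} if it is not an eigenvalue of $\mathbf A_\gamma$ for any end of $v$.

\subsection{Surjectivity for large weights}
\label{subsec:surjectivity}

\begin{lemma}
\label{lemma:surjective}
There is a uniform constant $\mu_0>0$ such that, for every non-resonant $\mu\ge\mu_0$,
\begin{enumerate}
\item the operator $D\colon W^{2,q}_\mu\to W^{1,q}_\mu$ is surjective; and
\item for each $z\in\dot\Sigma$, the values at $z$ of the Jacobi fields in $W^{2,q}_\mu$ fill $T_{\wt v(z)}\wt W$.
\end{enumerate}
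\end{lemma}

\begin{proof}
Let $m=\wt v\cdot E$ be the multiplicity of $v$ at $p$, and let $N_0$ be the total vanishing order of $d\wt v$. Both $m(m-1)/2$ and $N_0$ are at most $\delta(v)$, and $c_\tau(\wt v)=c_\tau(v)-m$.

The image of $d\wt v$ extends over the critical points to a complex line subbundle $\mathcal T$ of $\wt v^*T\wt W$. Let $\mathcal N$ be the quotient bundle. The operator $D$ preserves $\mathcal T$ and induces Cauchy--Riemann operators on $\mathcal T$ and $\mathcal N$, whose asymptotic operators are $-i\partial_t$ and $A_\gamma$, respectively; see \cite[Section 3]{W}. We have
\[
c_\tau(\mathcal T)=\chi(\dot\Sigma)+N_0,\qquad c_\tau(\mathcal N)=c_\tau(v)-m-\chi(\dot\Sigma)-N_0.
\]
Both numbers are uniformly bounded by Lemma \ref{lemma:topology}.

Let $F$ be $\mathcal T$ or $\mathcal N$, and let $D_F$ be the induced operator. Since $v$ has at least one end, Fact \ref{fact:wendl} and \eqref{eqn:eigenvalue} show that the index of $D_F$ with weight $\mu>0$ is at least $\mu T_0/\pi-C$. Choose a uniform $\mu_0$ such that this index is at least $2g+\ell+2$ when $\mu\ge\mu_0$, where $g$ is the genus of $v$ and $\ell$ is its number of ends. Then $D_F$ is surjective.

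Now regard $z$ as an additional puncture, with a small negative weight. This lowers the index by $2$ and raises $\ell$ by $1$, so the operator is still surjective. Given a vector in $F_z$, take a local solution of $D_F\zeta=0$ with that value at $z$, and multiply it by a cutoff function equal to $1$ near $z$. Applying $D_F$ to this section gives a compactly supported form that vanishes near $z$, and this form is also the image of a section that tends to $0$ at $z$. The difference of the two sections has a removable singularity at $z$. It is an element of $\Ker D_F$ with the prescribed value.

Thus (1) and (2) hold for $\mathcal T$ and $\mathcal N$. Since $D_{\mathcal T}$ is surjective, every element of $\Ker D_{\mathcal N}$ lifts to $\Ker D$. Both statements for $D$ now follow from the exact sequence $0\to\mathcal T\to\wt v^*T\wt W\to\mathcal N\to0$.
\end{proof}

\subsection{Frames of eigenfunctions}
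\label{subsec:frames}

\begin{lemma}
\label{lemma:frames}
There is a uniform constant $C_1$ with the following property. For each $\Lambda\in\R$ there is $c_\Lambda>0$ such that, for every $j$ and every closed orbit $\gamma$ of $\lambda_j$ with period at most $L$, the operator $\mathbf A_\gamma$ has eigenfunctions $e_1,\ldots,e_4$ with eigenvalues in $[\Lambda-C_1,\Lambda+C_1]$ and
\[
\|e_i\|_{C^1}\le c_\Lambda^{-1},\qquad|\det(e_1(t),\ldots,e_4(t))|\ge c_\Lambda\quad\text{for all }t.
\]
\end{lemma}

\begin{proof}
Let $T\in[T_0,L]$ be the period, and set $k=\lceil\Lambda T/2\pi\rceil$. In each of the two summands of $\C\oplus\gamma^*\xi$, choose two $L^2$-orthonormal eigenfunctions with winding number $k$. By \eqref{eqn:eigenvalue}, their eigenvalues are within $2\pi/T_0+\|S\|_{C^0}$ of $\Lambda$. This determines $C_1$.

Two such eigenfunctions $e$ and $e'$ in the same summand are pointwise independent. This is shown in \cite[Section 3]{HWZ2}, and we recall the argument. If the eigenvalues $\nu$ and $\nu'$ are equal, then $e$ and $e'$ are independent solutions of the same linear ordinary differential equation. Otherwise, let $\phi(t)$ be the angle from $e(t)$ to $e'(t)$. It is a periodic real-valued function, because the winding numbers agree. Since
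\[
\frac{d}{dt}\langle ie,e'\rangle=(\nu'-\nu)\langle e,e'\rangle,
\]
we have $\dot\phi=\nu'-\nu$ whenever $\phi\in\pi\Z$. So $\phi$ can cross a multiple of $\pi$ in only one direction, and by periodicity it never takes such a value.

For fixed $\Lambda$, the periods, the eigenvalues, and $\|S\|_{C^1}$ are bounded. The eigenvalue equation then bounds the eigenfunctions in $C^2$. By the Arzel\`a--Ascoli theorem, every sequence of such data has a subsequence converging to a pair of orthonormal eigenfunctions of a limit operator with the same winding number. The limit pair is pointwise independent by the previous paragraph, and the lower bound on the determinant follows.
\end{proof}

\subsection{A spanning family}
\label{subsec:spanning}

Fix the uniform constants
\[
\Lambda=\mu_0+5C_1+2,\qquad\mu_\pm=\Lambda\pm C_1.
\]
They satisfy
\begin{equation}
\label{eqn:rates}
\mu_-\ge\mu_0+2\qquad\text{and}\qquad6\mu_--4\mu_+\ge1.
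\end{equation}
Also fix a uniform $r_0\in(0,\frac1{10})$ with two properties. First, the exponential maps of the cylinders $\R\times Y$ are $2$-bi-Lipschitz on balls of radius $r_0$. Second, any map within $C^1$-distance $r_0$ of a trivial cylinder is $2$-bi-Lipschitz on disks of radius $r_0$.

\begin{prop}
\label{prop:fields}
There are $s_0\ge2$, Jacobi fields $\zeta_1,\ldots,\zeta_N$, and numbers $\nu_1,\ldots,\nu_N$ in $[\mu_-,\mu_+]$ such that the following hold.
\begin{enumerate}
\item On each end, $\wt v$ is within $C^1$-distance $r_0$ of the trivial cylinder for $s\ge s_0$.
\item On each end, $\sum_ie^{-\nu_is}\left(|\zeta_i|+|\nabla\zeta_i|\right)\le C$ for $s\ge s_0$.
\item For each end, there are four indices $i$ for which the sections $e^{-\nu_is}\zeta_i$ have determinant at least $C^{-1}$ in absolute value for $s\ge s_0$.
\item The fields $\zeta_i$ with $\nu_i=\mu_-$ span at every point of the compact surface $\Sigma_0$ obtained from $\dot\Sigma$ by removing $\{s>s_0\}$ from each end.
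\end{enumerate}
The constant $C$ is uniform, while $s_0$ and $N$ may depend on $J$ and $v$.
\end{prop}

\begin{proof}
Fix an end, and let $e$ be one of its four eigenfunctions from Lemma \ref{lemma:frames}, with eigenvalue $\nu$. Let $\chi$ be a cutoff function that is supported on this end and equals $1$ for large $s$. The section $e^{\nu s}e(t)$ is annihilated by \eqref{eqn:model}, so $D(\chi e^{\nu s}e)$ lies in $W^{1,q}_{\nu-\eta}$ for all small $\eta>0$. Choose such an $\eta<1$ with $\nu-\eta$ non-resonant. By Lemma \ref{lemma:surjective}(1), there is a Jacobi field
\[
\zeta=\chi e^{\nu s}e+\zeta',\qquad\zeta'\in W^{2,q}_{\nu-\eta}.
\]
By the Sobolev embedding, $e^{-\nu s}(|\zeta'|+|\nabla\zeta'|)\to0$ on every end. Construct such a field for each eigenfunction at each end, and let $\nu_i$ be the corresponding eigenvalue. The number of these fields is uniformly bounded, so (1), (2), and (3) hold for them when $s_0$ is large.

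Now choose a non-resonant $\mu\in[\mu_0,\mu_-]$. By Lemma \ref{lemma:surjective}(2) and compactness, finitely many Jacobi fields in $W^{2,q}_\mu$ span at every point of $\Sigma_0$. Add them to the list with $\nu_i=\mu_-$, after multiplying them by a positive constant so small that their total contribution to (2) is at most $1$.
\end{proof}

\section{Averaging}
\label{sec:averaging}

In this section, we move $\wt v$ along the fields of Proposition \ref{prop:fields}, average the resulting surfaces, and prove Theorem \ref{thm:smoothing}.

\subsection{Averages of almost holomorphic maps}
\label{subsec:averages}

Fix a smooth probability density $\beta_0\colon\R\to[0,1]$ supported in $(-1,1)$. Let $\mathbf P$ be the product measure $\prod_i\beta_0(x_i)\,dx_i$ on $(-1,1)^N$.

\begin{lemma}
\label{lemma:average}
Let $S$ be a compact Riemann surface with boundary, equipped with a conformal metric. Let $u_x\colon S\to\wt W$, $x\in[-1,1]^N$, be a smooth family of maps such that $x\mapsto u_x(z)$ is a submersion for each $z\in S$. Let $p_z$ be the density of the image of $\mathbf P$ under this submersion with respect to the Riemannian volume. Let $U$ be an open set that is disjoint from $u_x(\partial S)$ for all $x$. Then there is a smooth closed $2$-form $\theta$ on $U$ such that $\int_h\theta=u_0\cdot h$ for every $2$-cycle $h$ in $U$ and, for all $y\in U$ and $w\in T_y\wt W$,
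\begin{align}
\theta(w,Jw)&\ge-|w|^2\int_S\sup_x|\dbar_Ju_x(z)|^2\,p_z(y)\,dz,\label{eqn:lower}\\
|\theta_y|&\le C\int_S\sup_x|du_x(z)|^2\,p_z(y)\,dz.\label{eqn:upper}
\end{align}
Here $\dbar_Ju$ is the complex anti-linear part of $du$.
\end{lemma}

\begin{proof}
Define $\theta$ as a current by
\begin{equation}
\label{eqn:current}
\int_U\theta\wedge\eta=\int\left(\int_Su_x^*\eta\right)d\mathbf P(x),
\end{equation}
where $\eta$ is a $2$-form with compact support in $U$. Up to sign, $\theta$ is obtained by integrating the smooth $N$-form $d\mathbf P$ along the fibers of the submersion $(z,x)\mapsto u_x(z)$, so it is smooth. It is closed by Stokes' theorem. The maps $u_x$ are homotopic through maps that send $\partial S$ outside $U$, and this gives the statement about periods.

Extend a unit vector $w$ to a local unit vector field. Let $\Pi$ be the orthogonal projection onto the complex line perpendicular to $w$ and $Jw$, and let $\eta_w$ be the pullback under $\Pi$ of the area form of that line. Then $\theta\wedge\eta_w=\theta(w,Jw)\,d\mathrm{vol}$. Since $\Pi$ is complex-linear,
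\[
u_x^*\eta_w=\left(|\Pi\partial_Ju_x|^2-|\Pi\dbar_Ju_x|^2\right)dz\ge-|\dbar_Ju_x|^2\,dz,
\]
where $dz$ is the area form of $S$ and we use operator norms. Taking $\eta=\phi\,\eta_w$ in \eqref{eqn:current}, for a test function $\phi\ge0$, gives
\[
\int\phi\,\theta(w,Jw)\,d\mathrm{vol}\ge-\int\phi(y)\int_S\sup_x|\dbar_Ju_x(z)|^2\,p_z(y)\,dz\,d\mathrm{vol}(y).
\]
The function $p_z(y)$ is smooth in $(z,y)$, so \eqref{eqn:lower} holds at every point. The same argument with $|u_x^*\eta|\le|\eta||du_x|^2$ gives \eqref{eqn:upper}.
\end{proof}

\subsection{Proof of the smoothing theorem}
\label{subsec:smoothing-proof}

\begin{proof}[Proof of Theorem \ref{thm:smoothing}]
Take the data from Proposition \ref{prop:fields}. For $R>s_0$, let $S_R\subset\dot\Sigma$ be obtained by removing $\{s>R+2\}$ from each end. We use a fixed conformal metric on $\dot\Sigma$ that equals $ds^2+dt^2$ on the ends. For $x\in[-1,1]^N$, set
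\[
\zeta_x=c\sum_{i=1}^Nx_ie^{-\nu_iR}\zeta_i,\qquad u_x=\exp_{\wt v}(\zeta_x)\colon S_R\to\wt W.
\]
Write $\rho=e^{s-R}$. By Proposition \ref{prop:fields}(2), we can choose a uniform $c>0$ so that
\begin{equation}
\label{eqn:size}
|\zeta_x|+|\nabla\zeta_x|\le\min\left(r_0/2,\,C\rho^{\mu_-}\right)\qquad\text{for }s_0\le s\le R+2.
\end{equation}
On $\Sigma_0$, the sections $\zeta_x$ tend to $0$ as $R\to\infty$. So for large $R$, parts (3) and (4) of the proposition show that $x\mapsto u_x(z)$ is a submersion for every $z\in S_R$. The boundary of $S_R$ is mapped into $\{s>R+\frac32\}$. Let $\theta_R$ be the form given by Lemma \ref{lemma:average} on $U=\{s<R+\frac32\}$. It satisfies (1).

Since $\wt v$ is holomorphic and $D\zeta_x=0$, Taylor's theorem gives
\begin{equation}
\label{eqn:quadratic}
|\dbar_Ju_x|\le C'|\zeta_x|\left(|\zeta_x|+|\nabla\zeta_x|\right).
\end{equation}
For $s\ge s_0$, the constant $C'$ is uniform, because $|d\wt v|\le2$ there and the geometry of the ends is uniformly bounded. We estimate the contributions of the ends and of $\Sigma_0$ to \eqref{eqn:lower} separately.

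Let $z$ be a point on an end with $s_0\le s\le R+2$. By \eqref{eqn:size} and \eqref{eqn:quadratic},
\[
|\dbar_Ju_x(z)|^2\le C\rho^{4\mu_-}.
\]
Fix all the variables $x_i$ except for the four in Proposition \ref{prop:fields}(3). As a function of those four, $\zeta_x(z)$ is an affine map whose determinant is at least $C^{-1}\rho^{4\mu_+}$ in absolute value. Integrating over the remaining variables, we obtain
\begin{equation}
\label{eqn:density}
p_z\le C\rho^{-4\mu_+}.
\end{equation}
By \eqref{eqn:size}, $p_z$ is supported within distance $\min(r_0,C\rho^{\mu_-})$ of $\wt v(z)$.

Now fix $y\in\{s\le R+1\}$. A point $z$ on an end, with $s\ge s_0$, can have $p_z(y)\ne0$ only if $y\in\{s\ge1\}$ and the $s$-coordinates of $z$ and $y$ differ by less than $1$. The values of $\rho$ at $z$ and at $y$ are then comparable. The part of the ends in this range of $s$ is covered by a uniformly bounded number of disks of radius $r_0$, and $\wt v$ is $2$-bi-Lipschitz on each of them. Hence the set of such $z$ with $p_z(y)\ne0$ has area at most $C\rho^{2\mu_-}$. The contribution of the ends to the integral in \eqref{eqn:lower} is therefore at most
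\[
C\rho^{4\mu_-}\cdot\rho^{-4\mu_+}\cdot\rho^{2\mu_-}=C\rho^{6\mu_--4\mu_+}\le C\rho,
\]
where the last step uses \eqref{eqn:rates}.

For $z\in\Sigma_0$, we allow constants $C_v$ that depend on $J$ and $v$ but not on $R$. There we have $|\zeta_x|+|\nabla\zeta_x|\le C_ve^{-\mu_-R}$, so
\[
|\dbar_Ju_x(z)|^2\le C_ve^{-4\mu_-R}.
\]
By Proposition \ref{prop:fields}(4), $p_z\le C_ve^{4\mu_-R}$, and $p_z$ is supported within distance $C_ve^{-\mu_-R}$ of $\wt v(z)$. So for large $R$, the contribution of $\Sigma_0$ vanishes outside a fixed compact neighborhood $K$ of $\wt v(\Sigma_0)$. On $K$, it is at most
\[
\epsilon_R=C_v\sup_y\,\operatorname{area}\left\{z\in\Sigma_0:\operatorname{dist}(\wt v(z),y)\le C_ve^{-\mu_-R}\right\}.
\]
The fibers of $\wt v|_{\Sigma_0}$ are finite, so the image of the area measure of $\Sigma_0$ is a finite measure with compact support and no atoms. Thus $\epsilon_R\to0$, which proves (2).

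Finally, let $y\in\{R\le s\le R+1\}$ with $R$ large. Only points on the ends with $R-1\le s\le R+2$ contribute to \eqref{eqn:upper}. These points form a set of area at most $3L$, on which $|du_x|$ and $p_z$ are uniformly bounded by \eqref{eqn:size} and \eqref{eqn:density}. This proves (3).
\end{proof}

\section{Inflation}
\label{sec:inflation}

We now prove Theorem \ref{thm:inflation} and derive a version of it for several points.

\subsection{Inflation at one point}
\label{subsec:one-point}

\begin{proof}[Proof of Theorem \ref{thm:inflation}]
Let $L$, $v_i$, and $d_i$ be given by Proposition \ref{prop:existence}. Apply Theorem \ref{thm:smoothing} to each $v_i$, and let $\Theta_R$ be the sum of the resulting forms with the weights $d_i$. Since $\sum_id_i\le L/T_0$, the form $\Theta_R$ satisfies (2) and (3) of that theorem with a uniform constant. By Proposition \ref{prop:existence}, its periods on $H_2(\wt W\setminus E)\cong H_2(W)$ vanish, and
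\[
\int_E\Theta_R=\sum_id_i\,\wt v_i\cdot E\ge1.
\]

We first cut off $\Theta_R$. Its restriction to $\{R\}\times Y$ is exact and uniformly bounded. By Hodge theory, the $L^4$ elliptic estimate, and the embedding $W^{1,4}(Y)\subset C^0(Y)$, this restriction has a smooth primitive $\beta_Y$ with $|\beta_Y|\le C$. Then
\[
\beta=\beta_Y+\int_R^s\iota_{\partial_s}\Theta_R\,ds
\]
is a uniformly bounded primitive of $\Theta_R$ on $[R,R+1]\times Y$. Fix a function $\chi$ on $[0,1]$ that equals $1$ near $0$ and equals $0$ near $1$. Define a closed, compactly supported form on $\wt W$ by
\[
\Theta_R'=
\begin{cases}
\Theta_R&\text{on }\{s\le R\},\\
d\left(\chi(s-R)\beta\right)&\text{on }\{R\le s\le R+1\},\\
0&\text{on }\{s\ge R+1\}.
\end{cases}
\]
It has the same periods as $\Theta_R$, and there is a uniform constant $C_2$ such that
\begin{equation}
\label{eqn:cutoff}
\Theta_R'(w,Jw)\ge-\left(\epsilon_R\mathbf 1_K+C_2e^{s-R}\mathbf 1_{\{1\le s\le R+1\}}\right)|w|^2.
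\end{equation}

Next, choose a smooth non-decreasing function $k_R\colon[0,\infty)\to[0,1)$ that vanishes near $0$, equals $e^{s-R-2}$ on $[1,R+1]$, and equals $\varrho(s)$ for $s\ge R+2$. This is possible because $e^{-1}<\frac12\le\varrho$. Extend $k_R\lambda_j$ by zero to $\wt W$, where $W=W_j$. The form
\[
d(k_R\lambda_j)=k_R'\,ds\wedge\lambda_j+k_R\,d\lambda_j
\]
equals $\omega$ for $s\ge R+2$ and satisfies
\begin{equation}
\label{eqn:payment}
d(k_R\lambda_j)(w,Jw)\ge e^{s-R-2}\mathbf 1_{\{1\le s\le R+1\}}|w|^2.
\end{equation}

Set $\varepsilon=(e^2C_2)^{-1}$. This number does not depend on the admissible triple. Given $b\in(0,\varepsilon)$, define
\[
\Omega=\left(1-\frac b\varepsilon\right)\wt\omega+b\,\Theta_R'+\frac b\varepsilon\,d(k_R\lambda_j),
\]
where $\wt\omega$ is as in Notation \ref{notation:small-form}. Conditions (2), (3), and (4) hold by construction. By \eqref{eqn:cutoff} and \eqref{eqn:payment},
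\[
\Omega(w,Jw)\ge\left(1-\frac b\varepsilon\right)\wt\omega(w,Jw)-b\,\epsilon_R\mathbf 1_K|w|^2.
\]
The form $\wt\omega$ tames $J$, the compact set $K$ does not depend on $R$, and $\epsilon_R\to0$. Hence $\Omega$ tames $J$ when $R$ is large.
\end{proof}

\subsection{Inflation at several points}
\label{subsec:several-points}

For the rest of the paper, $\varepsilon$ is the constant from Theorem \ref{thm:inflation}.

\begin{defn}
\label{defn:cone}
Let $J$ be admissible on $W=W_j$. Let $\psi=(\psi_1,\ldots,\psi_n)$ be a tuple of holomorphic Darboux charts centered at distinct points $p_1,\ldots,p_n\in\{s<0\}$. For a tuple $\mathbf b=(b_1,\ldots,b_n)$ of positive numbers, let $\mathcal K(J,\psi,\mathbf b)$ be the set of exact $2$-forms $\Omega$ on $W\setminus\{p_1,\ldots,p_n\}$ such that
\begin{enumerate}
\item $\Omega$ tames $J$;
\item $\Omega=\omega$ outside a compact subset of $W$; and
\item $\psi_i^*\Omega=\omega_{b_i}$ on a punctured neighborhood of $0$ for each $i$.
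\end{enumerate}
\end{defn}

The set $\mathcal K(J,\psi,\mathbf b)$ is convex.

\begin{cor}
\label{cor:several}
If $|\mathbf b|<\varepsilon$, then $\mathcal K(J,\psi,\mathbf b)$ is non-empty.
\end{cor}

\begin{proof}
Apply Theorem \ref{thm:inflation} at $p_i$ with $b=|\mathbf b|$, and let $\Omega_i$ be the pullback of the resulting form to the blow-up of $W$ at all $n$ points. Denote the exceptional spheres by $E_1,\ldots,E_n$. The form $\Omega_i$ is non-negative on complex lines, and it is positive on them away from the spheres $E_k$ with $k\ne i$. Hence
\[
\Omega=\sum_i\frac{b_i}{|\mathbf b|}\,\Omega_i
\]
tames $J$ everywhere. It equals $\omega$ outside a compact set, is exact away from the exceptional spheres, and gives $E_i$ area greater than $b_i$. Use Lemma \ref{lemma:normal-form} to modify $\Omega$ in a small punctured ball around each $p_i$ so that it equals $\omega_{b_i}$ near the center. Every class in $H_2(W\setminus\{p_1,\ldots,p_n\})$ is represented away from these balls, so the modified form is still exact.
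\end{proof}

\section{The Embedding Space}
\label{sec:embedding}

In this section, we prove Theorem \ref{thm:main} and Corollary \ref{cor:star}. Fix $\ba$ with $|\ba|<\varepsilon$.

\subsection{Setup for the lifting problem}
\label{subsec:lifting}

Let $k\ge0$, and suppose that we are given maps
\[
F\colon D^k\to\Fr_n(X),\qquad\varphi\colon\partial D^k\to\Emb(\ba,X),\qquad\ev\circ\varphi=F|_{\partial D^k}.
\]
To prove the theorem, it suffices to extend $\varphi$ over $D^k$ in such a way that $\ev\circ\varphi$ is homotopic to $F$ relative to $\partial D^k$. After a homotopy of the pair $(F,\varphi)$, we may assume that both maps are smooth and that $\varphi$ is defined, with $\ev\circ\varphi=F$, on a collar of $\partial D^k$. Extend the embeddings $\varphi_t$ symplectically to slightly larger balls, smoothly in $t$.

By Darboux's theorem with parameters, the frames $F_t$, $t\in D^k$, are the derivatives of a smooth family of symplectic embeddings of very small balls, and this family can be taken to agree with $\varphi_t$ on a smaller collar. Letting the size of the balls vary inside that collar, we obtain a smooth function $c\colon D^k\to(0,1]$, a number $\eta>0$, and a smooth family of symplectic embeddings
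\[
\psi_t\colon B\left((1+2\eta)c(t)\ba\right)\to\operatorname{int}X,\qquad t\in D^k,
\]
with $\ev(\psi_t)=F_t$. For $t$ near $\partial D^k$, we have $c(t)=1$, and $\psi_t$ extends $\varphi_t$.

Choose $W=W_j$ and $\varrho$ so that the images of all the $\psi_t$ lie in $\{s<0\}$. Compatible complex structures on a symplectic vector space form a contractible space. So there is a smooth family of admissible structures $J_t$ on $W$ for which $\psi_t$ is holomorphic on $B((1+\eta)c(t)\ba)$. Let $p_i(t)$ denote the centers of the balls. For $(t,r)\in D^k\times[0,1]$, set
\[
\ba(t,r)=\left((1-r)c(t)+r\right)\ba,\qquad\mathcal K_{t,r}=\mathcal K\left(J_t,\psi_t,\ba(t,r)\right).
\]

Let $P=(D^k\times\{0\})\cup(\partial D^k\times[0,1])$. On a neighborhood of $P$, we have $a_i(t,r)<(1+\frac\eta2)c(t)a_i$, and we define \textbf{reference forms} there as follows. Choose functions $G_i$ with $G_i'>0$ such that $G_i(x)=a_i(t,r)+x$ near $x=0$ and $G_i(x)=x$ for $x\ge(1+\eta)c(t)a_i$. We take them to depend smoothly on $(t,r)$ and to be independent of $r$ for $t$ near $\partial D^k$. In the charts $\psi_t$, the radial maps \eqref{eqn:radial} define a diffeomorphism
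\begin{equation}
\label{eqn:reference}
W\setminus\{p_1(t),\ldots,p_n(t)\}\to W\setminus\psi_t\left(B(\ba(t,r))\right).
\end{equation}
The reference form $\Omega^0_{t,r}$ is the pullback of $\omega$ under this map. By Section \ref{subsec:blowups}, it lies in $\mathcal K_{t,r}$.

\begin{lemma}
\label{lemma:section}
There is a smooth family $\Omega_{t,r}\in\mathcal K_{t,r}$, $(t,r)\in D^k\times[0,1]$, that agrees with $\Omega^0_{t,r}$ near $P$. Conditions (2) and (3) of Definition \ref{defn:cone} hold for this family with a compact set and neighborhoods that do not depend on $(t,r)$.
\end{lemma}

\begin{proof}
Fix $(t_0,r_0')\in D^k\times[0,1]$. Since $|\ba(t_0,r_0')|\le|\ba|<\varepsilon$, Corollary \ref{cor:several} gives a form $\Omega\in\mathcal K_{t_0,r_0'}$. For $t$ near $t_0$, choose a smooth family of compactly supported diffeomorphisms $g_t$ of $W$ such that $g_{t_0}$ is the identity and $g_t\circ\psi_t=\psi_{t_0}$ near the centers. Let $\chi$ be a cutoff function on $\C^2$ that has very small support and equals $1$ near $0$. Writing $\psi_{t,i}$ for the $i^{\text{th}}$ component of $\psi_t$, consider the exact forms
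\[
g_t^*\Omega+\sum_i\left(a_i(t,r)-a_i(t_0,r_0')\right)(\psi_{t,i})_*d(\chi\alpha).
\]
In the $i^{\text{th}}$ chart, they equal $\omega_{a_i(t,r)}$ on a fixed punctured neighborhood of $0$. They also equal $\omega$ outside a fixed compact set. On the remaining compact region, they tame $J_t$ when $(t,r)$ is close to $(t_0,r_0')$, because taming is an open condition. Thus the sets $\mathcal K_{t,r}$ admit smooth local sections. Since they are convex, a finite partition of unity on $D^k\times[0,1]$ patches these sections and the reference forms into the required family.
\end{proof}

\subsection{Blowing down}
\label{subsec:blowing-down}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Near $p_i(t)$, the form $\Omega_{t,r}$ from Lemma \ref{lemma:section} equals $\omega_{a_i(t,r)}$. So \eqref{eqn:radial} identifies a punctured neighborhood of $p_i(t)$ with a shell around $B(a_i(t,r))$ in $\C^2$. Glue in the balls using these identifications. This gives symplectic manifolds
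\[
W_{t,r}=\left(W\setminus\{p_1(t),\ldots,p_n(t)\},\,\Omega_{t,r}\right)\cup B(\ba(t,r)).
\]
They form a smooth fiber bundle over $D^k\times[0,1]$ that is a product outside a compact set. The symplectic forms on the fibers are exact, since gluing in the balls does not change $H_2$. For $(t,r)$ near $P$, the map \eqref{eqn:reference} and the embedding $\psi_t$ combine to give a symplectomorphism $W_{t,r}\to(W,\omega)$. For $t$ near $\partial D^k$, none of these data depend on $r$.

Trivialize the bundle smoothly in the $r$-direction, starting from the identification $W_{t,0}\cong W$. We take the trivialization to be the product one outside a compact set and for $t$ near $\partial D^k$. This gives exact symplectic forms $\omega_{t,r}$ on $W$ and symplectic embeddings
\[
\iota_{t,r}\colon B(\ba(t,r))\to(W,\omega_{t,r}).
\]
The forms $\omega_{t,r}$ equal $\omega$ outside a fixed compact set. If $r=0$ or $t$ is near $\partial D^k$, then $\omega_{t,r}=\omega$ and $\iota_{t,r}$ is a restriction of $\psi_t$.

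The intersection form of $X$ is non-degenerate, so the map $H^2_c(W;\R)\to H^2(W;\R)$ is injective. Hence $\partial_r\omega_{t,r}$ has a compactly supported primitive. We may choose the primitives to have support in a fixed compact set, to depend smoothly on $(t,r)$, and to vanish for $t$ near $\partial D^k$. Moser's argument then gives a smooth family of compactly supported diffeomorphisms $\Phi_{t,r}$ of $W$ with $\Phi_{t,r}^*\omega_{t,r}=\omega$, and $\Phi_{t,r}$ is the identity if $r=0$ or $t$ is near $\partial D^k$. Set
\[
\varphi_{t,r}=\Phi_{t,r}^{-1}\circ\iota_{t,r}\in\Emb(\ba(t,r),X).
\]
Since $\ba(t,1)=\ba$, the family $\varphi_{t,1}$ extends $\varphi|_{\partial D^k}$ over $D^k$. The frames $\ev(\varphi_{t,r})$ form a homotopy from $F_t$ to $\ev(\varphi_{t,1})$ that is constant over $\partial D^k$. This solves the lifting problem for every $k\ge0$, so $\ev$ is a weak homotopy equivalence.
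\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:star}]
The interior of $X$ is diffeomorphic to $\R^4$, and its tangent bundle is symplectically trivial. So $\Fr_n(X)\simeq\Conf_n(\R^4)\times U(2)^n$, and (1) follows from Theorem \ref{thm:main}. In particular, $\Emb(\ba,X)$ is non-empty and path-connected. A smooth path of symplectic embeddings of disjoint closed balls extends to a compactly supported Hamiltonian isotopy, which gives (2). For (3), choose any element of $\Emb(\ba',X)$ and use (2) to move its restriction to $B(\ba)$ onto the given embedding.
\end{proof}

\appendix
\numberwithin{equation}{section}
\numberwithin{thm}{section}

\section{Normal Form Near the Exceptional Sphere}
\label{sec:normal-form}

This appendix proves the local statement used in Corollary \ref{cor:several}. We use the notation of Section \ref{subsec:blowups}, and constants may depend on the given form.

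\begin{lemma}
\label{lemma:normal-form}
Let $\Omega$ be a closed form that tames the standard complex structure on a neighborhood of $E$ in the blow-up of $\C^2$ at $0$. Let $0<b<b'=\int_E\Omega$. Then there is a closed taming form $\Omega'$ on the complement of $E$ in this neighborhood that equals $\omega_b$ near $E$ and equals $\Omega$ outside an arbitrarily small neighborhood of $E$.
\end{lemma}

\begin{proof}
Pull forms on $E=\C P^1$ back to the blow-up by the bundle projection. Write the restriction of $\Omega$ to $E$ as $\Omega_E=b'\sigma+d\beta$, where $\beta$ is a $1$-form on $E$. By the relative Poincar\'e lemma, $\Omega=\Omega_E+d\gamma$ near $E$, where the $1$-form $\gamma$ vanishes at all points of $E$. Away from $E$, we therefore have
\[
\Omega=d(b'\alpha+\beta+\gamma).
\]
Set $y=\log|z|$, and use the cylindrical metric $|w|^2=|w|_h^2+|w|_v^2$, where
\[
|w|_h^2=\sigma(w,iw),\qquad|w|_v^2=(dy\wedge\alpha)(w,iw).
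\]
In this metric, $\gamma$ is $O(e^y)$. So is $d\gamma$, because it restricts to zero on $E$ and a vertical unit vector has length $O(e^y)$ in any smooth metric on the blow-up.

Choose $c_0>0$ with $b'\ge2c_0$ and $\Omega_E\ge2c_0\sigma$. Choose $c\in(0,\min(c_0,b'-b))$ so small that $\Omega-c\sigma$ is taming near $E$. Let $\ell\ge1$ be large, let $y_1$ be very negative, and set $I=[y_1-\ell,y_1]$. Choose a function $\chi(y)\in[0,1]$ that equals $0$ below $I$, equals $1$ above $I$, and satisfies $|\chi'|\le2/\ell$. Choose a smooth non-decreasing function $H(y)$ such that
\begin{enumerate}
\item $H=b'$ for $y\ge y_1+1$;
\item $H\ge b'-c$ and $H'\ge c/2\ell$ on $I$; and
\item $H'>0$ for $y\le y_1$, and $H=b+\pi e^{2y}$ near $-\infty$.
\end{enumerate}
Define
\[
\Omega'=d\left(H\alpha+\chi(\beta+\gamma)\right).
\]
This form equals $\Omega$ for $y\ge y_1+1$ and equals $\omega_b$ near $E$. It remains to check that it is taming.

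Below $I$, we have $\Omega'=H\sigma+H'\,dy\wedge\alpha$, which is K\"ahler. Above $I$, we have
\[
\Omega'=\Omega-(b'-H)\sigma+H'\,dy\wedge\alpha,
\]
which is taming because $0\le b'-H\le c$. On $I$,
\[
\Omega'=\left[(1-\chi)b'\sigma+\chi\Omega_E-(b'-H)\sigma\right]+H'\,dy\wedge\alpha+\chi'\,dy\wedge\beta+O(e^{y_1}).
\]
Hence there is a constant $C_3$, independent of $\ell$ and $y_1$, such that on $I$
\[
\Omega'(w,iw)\ge c_0|w|_h^2+\frac c{2\ell}|w|_v^2-\frac{C_3}\ell|w|_h|w|_v-C_3e^{y_1}|w|^2.
\]
The first three terms form a positive definite quadratic expression in $|w|_h$ and $|w|_v$ once $\ell>C_3^2/(2c_0c)$. Fix such an $\ell$. Then the whole right-hand side is positive for $w\ne0$ when $y_1$ is sufficiently negative.
\end{proof}

\begin{thebibliography}{BEHWZ}

\bibitem[AKP1]{AKP1} S.~Anjos, J.~K\k{e}dra, and M.~Pinsonnault, \emph{Embeddings of symplectic balls into the complex projective plane}, arXiv:2307.00556.

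\bibitem[AKP2]{AKP2} S.~Anjos, J.~K\k{e}dra, and M.~Pinsonnault, \emph{Embedding more than 8 symplectic balls in $\C P^2$}, arXiv:2605.24161.

\bibitem[ALLP]{ALLP} S.~Anjos, J.~Li, T.-J.~Li, and M.~Pinsonnault, \emph{Stability of the symplectomorphism groups of rational surfaces}, Math. Ann. \textbf{389} (2024).

\bibitem[Bi]{Bi} P.~Biran, \emph{Connectedness of spaces of symplectic embeddings}, Internat. Math. Res. Notices (1996), 487--491.

\bibitem[BLW]{BLW} M.~S.~Borman, T.-J.~Li, and W.~Wu, \emph{Spherical Lagrangians via ball packings and symplectic cutting}, Selecta Math. \textbf{20} (2014), 261--283.

\bibitem[BEHWZ]{BEHWZ} F.~Bourgeois, Y.~Eliashberg, H.~Hofer, K.~Wysocki, and E.~Zehnder, \emph{Compactness results in symplectic field theory}, Geom. Topol. \textbf{7} (2003), 799--888.

\bibitem[CPP]{CPP} P.~Chakravarthy, J.~Payette, and M.~Pinsonnault, \emph{$J$-tamed inflation via tame to compatible deformations}, arXiv:2403.19110.

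\bibitem[CG]{CG} D.~Cristofaro-Gardiner, \emph{Symplectic embeddings from concave toric domains into convex ones}, J. Differential Geom. \textbf{112} (2019), 199--232.

\bibitem[De]{De} J.-P.~Demailly, \emph{Regularization of closed positive currents and intersection theory}, J. Algebraic Geom. \textbf{1} (1992), 361--409.

\bibitem[EG]{EG} Y.~Eliashberg and M.~Gromov, \emph{Convex symplectic manifolds}, Proc. Sympos. Pure Math. \textbf{52}, Part 2, Amer. Math. Soc., 1991, 135--162.

\bibitem[Gr]{Gr} M.~Gromov, \emph{Pseudo holomorphic curves in symplectic manifolds}, Invent. Math. \textbf{82} (1985), 307--347.

\bibitem[HWZ1]{HWZ1} H.~Hofer, K.~Wysocki, and E.~Zehnder, \emph{Properties of pseudoholomorphic curves in symplectisations I: Asymptotics}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{13} (1996), 337--379.

\bibitem[HWZ2]{HWZ2} H.~Hofer, K.~Wysocki, and E.~Zehnder, \emph{Properties of pseudo-holomorphic curves in symplectisations II: Embedding controls and algebraic invariants}, Geom. Funct. Anal. \textbf{5} (1995), 270--328.

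\bibitem[Hu]{Hu} M.~Hutchings, \emph{The embedded contact homology index revisited}, New perspectives and challenges in symplectic field theory, CRM Proc. Lecture Notes \textbf{49}, Amer. Math. Soc., 2009, 263--297.

\bibitem[La]{La} F.~Lalonde, \emph{Isotopy of symplectic balls, Gromov's radius and the structure of ruled symplectic 4-manifolds}, Math. Ann. \textbf{300} (1994), 273--296.

\bibitem[LP]{LP} F.~Lalonde and M.~Pinsonnault, \emph{The topology of the space of symplectic balls in rational 4-manifolds}, Duke Math. J. \textbf{122} (2004), 347--397.

\bibitem[M1]{M1} D.~McDuff, \emph{Blow ups and symplectic embeddings in dimension 4}, Topology \textbf{30} (1991), 409--421.

\bibitem[M2]{M2} D.~McDuff, \emph{From symplectic deformation to isotopy}, Topics in symplectic 4-manifolds, International Press, 1998, 85--99.

\bibitem[M3]{M3} D.~McDuff, \emph{Symplectomorphism groups and almost complex structures}, Essays on geometry and related topics, Monogr. Enseign. Math. \textbf{38}, 2001, 527--556.

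\bibitem[MT]{MT} D.~McDuff and L.~Traynor, \emph{The 4-dimensional symplectic camel and related results}, Symplectic geometry, London Math. Soc. Lecture Note Ser. \textbf{192}, 1993, 169--182.

\bibitem[MW]{MW} M.~Micallef and B.~White, \emph{The structure of branch points in minimal surfaces and in pseudoholomorphic curves}, Ann. of Math. \textbf{141} (1995), 35--85.

\bibitem[T1]{T1} C.~H.~Taubes, \emph{Seiberg Witten and Gromov invariants for symplectic 4-manifolds}, International Press, 2000.

\bibitem[T2]{T2} C.~H.~Taubes, \emph{Tamed to compatible: symplectic forms via moduli space integration}, J. Symplectic Geom. \textbf{9} (2011), 161--250.

\bibitem[W]{W} C.~Wendl, \emph{Automatic transversality and orbifolds of punctured holomorphic curves in dimension four}, Comment. Math. Helv. \textbf{85} (2010), 347--407.

\end{thebibliography}

\end{document}
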